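\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\HP}{HP}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
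\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Kb}{\overline K}

\begin{document}

\title[The higher twisted index theorem for arbitrary gerbes]{The higher twisted index theorem for arbitrary gerbes and cyclic cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a gerbe on an \'etale groupoid $\cG$. We compute the pairing of any cyclic cocycle on the $L$-twisted convolution algebra with the index of any $L$-projective leafwise elliptic operator on an orbifold foliated over $\cG$. No torsion condition is imposed on $L$, and $\cG$ need not be Hausdorff. For Hausdorff $\cG$ we construct a Connes map which takes all loops of finite order into account, and we identify the corresponding term of the formula with a pull-back from the classifying space. This extends the theorem of Benameur, Gorokhovsky and Leichtnam. An example shows that the last statement needs the Hausdorff hypothesis.
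\end{abstract}

\maketitle

\section*{Introduction}

Connes' higher index theorem \cite{Connes} evaluates the index of a leafwise elliptic operator on the cyclic cocycles coming from the classifying space of the holonomy groupoid. A superconnection proof was given by Gorokhovsky and Lott \cite{GL}. In another direction, Mathai, Melrose and Singer \cite{MMS1,MMS2} studied families twisted by a torsion or decomposable gerbe on the base, and Benameur and Gorokhovsky \cite{BG} treated the gerbes which become torsion on the total space.

Benameur, Gorokhovsky and Leichtnam \cite{BGL} joined these two lines of work. Given a gerbe $L$ on an \'etale groupoid $\cG$ and a proper $\cG$-equivariant submersion $P\to\cG^{(0)}$, they compute a higher index under the following hypotheses:
\begin{enumerate}
\item[(a)] the pull-back of $L$ to $P/\cG$ is torsion;
\item[(b)] $\cG$ is Hausdorff;
\item[(c)] the action on $P$ is free and cocompact;
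\item[(d)] the operator is of Dirac type;
\item[(e)] the cocycle comes from the twisted cohomology of $B\cG$.
\end{enumerate}
Hypothesis (a) is basic to their method, since without it there is no nonzero twisted bundle of finite rank. Hypothesis (b) excludes many holonomy groupoids. The purpose of this paper is to prove an index formula without any of the five.

Our geometric datum is a homomorphism $f:\cM\to\cG$ from an orbifold groupoid, which is a submersion on units. The projection $P\rtimes\cG\to\cG$ is an example, and so is the Haefliger cocycle of any foliation. Put $F=\ker df$. Every class in the twisted $K$-group $K^0(F^*,L)$ is the symbol of an $L$-projective elliptic operator, whose index $\ind_f$ pairs with the cyclic cohomology of $C_c^\infty(\cG,L)$. The formula lives on the inertia orbifold $\Lambda F^*$. At a loop $g$ of $\cM$, split $F=F^g\oplus F^\perp$ into the fixed part and its complement, let $R^\perp$ be the curvature of $F^\perp$, and set
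\begin{equation}\label{eq:T}
\cT(F)=(2\pi i)^{-\dim F^g}\,\frac{\widehat A(F^g)^2}{\det\big(1-g\,e^{-R^\perp}\big)} .
\end{equation}
As in \cite{BGL}, characteristic forms are formed from the curvature with no factor $2\pi i$.

A cyclic cocycle $\varphi$ can be restricted along \'etale homomorphisms, but not along $f$. We therefore multiply it by the fundamental class of an auxiliary orbifold $\cZ$, and restrict the product to a transversal in $\cM\times\cZ$. This produces a twisted cohomology class $f^\natural\varphi$ on $\Lambda\cM$.

\medskip
\noindent{\bf Theorem \ref{thm:main}.} {\em Let $\varphi$ be an even cyclic cocycle on $C_c^\infty(\cG,L)$. The class $f^\natural\varphi$ is independent of the transversal and natural in $\cM$, and for every $\sigma\in K^0(F^*,L)$,
\[
\langle\varphi,\ind_f\sigma\rangle=\int_{\Lambda F^*}\ch(\sigma)\,\cT(F)\,f^\natural\varphi .
\]}

When $\cG$ is Hausdorff, let $E$ be its universal proper space and $\Lambda E$ the inertia space of $E$. To a twisted closed form $c$ on $\Lambda E$ we attach an explicit cyclic cocycle $\Phi(c)$. The forms carried by the trivial loops give the twisted cohomology of $B\cG$.

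\medskip
\noindent{\bf Theorem \ref{thm:geometric}.} {\em If $\cG$ is Hausdorff, then $f^\natural\Phi(c)=f^*c$. Hence
\[
\langle\Phi(c),\ind_f\sigma\rangle=\int_{\Lambda F^*}\ch(\sigma)\,\cT(F)\,f^*c .
\]}

Under (a)--(e) the right hand side is the characteristic number of \cite{BGL}, see Remark \ref{rem:BGL}. In Subsection \ref{sub:ex} we give a non-Hausdorff groupoid and a class on $B\cG$ for which no cyclic cocycle satisfies this second formula.

Let us mention the other results closest to ours. Carrillo Rouse and Wang \cite{CW} proved the longitudinal index theorem for arbitrary twistings in the $K$-theory of the $C^*$-algebra. Since cyclic cocycles do not in general extend to the $C^*$-algebra, this does not give the formulas above. Without twisting, Carrillo Rouse \cite{CR1} refined the Connes--Skandalis theorem \cite{CS} to a group which pairs with cyclic cocycles. For proper actions of discrete groups, again without twisting, delocalized index formulas were obtained by Carrillo Rouse, Wang and Wang \cite{CWW} and by Piazza, Posthuma, Song and Tang \cite{PPST}. Qiao, So and Wang \cite{QSW} study higher index pairings for proper \'etale groupoids.

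The proof uses no heat kernel. Reducing an index computation to a transversal is the idea of Connes and Skandalis \cite{CS}, who embed the manifold in $\R^N$. We use instead the graph of the zero section in $\cM\times T^*\cM$, in the spirit of Kasparov's Poincar\'e duality \cite{Kasparov}. This remains possible in the presence of isotropy. The Chern character isomorphism of Tu and Xu \cite{TX} and a K\"unneth argument then replace Bott periodicity. Our construction of $\Phi$ combines the anticommuting variables of \cite[III.2.$\delta$]{Connes} with simplicial connections as in \cite{Angel,BGL}. We do not compute the cyclic cohomology of $C^\infty_c(\cG,L)$, which was done for trivial $L$ in \cite{BN,Crainic}, and we make no claim about the image of $\Phi$.

\tableofcontents

\section{\'Etale groupoids and cyclic cocycles}

\subsection{Gerbes and convolution algebras}
Manifolds are second countable. They are Hausdorff, except for the arrow space of the \'etale groupoid $\cG$ and the spaces built from it. A homomorphism of \'etale groupoids is called \'etale, or a submersion, if it is so on units. An \emph{orbifold} is a proper Hausdorff \'etale groupoid, not necessarily effective or compact. Bundles on an orbifold are equivariant bundles on its units, and their total spaces are regarded as orbifolds.

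After pulling $\cG$ back to a good cover of its units, a unitary gerbe in the sense of \cite[\S3.1]{BGL} is a Hermitian line bundle $L$ on the arrows, with an associative unitary product $L_g\otimes L_h\to L_{gh}$. We take this as the definition, and we keep the letter $L$ for all pull-backs.

For a non-Hausdorff manifold $X$ we follow \cite{Crainic}: $C_c^\infty(X)$ is the direct sum of the $C_c^\infty(U)$, for $U\subset X$ open and Hausdorff, modulo the identification of a function with its extensions by zero. Compactly supported sections and distributions are defined likewise. They can be summed along the fibres of an \'etale map $j$, an operation denoted by $j_*$. The convolution algebra $C_c^\infty(\cG,L)$ so defined maps onto the version used by Connes, so cocycles on the latter are covered as well.

\subsection{The receptacle of the index}\label{sub:K}
Let $\cR$ be the algebra of rapidly decreasing matrices and $\cA(\cG)=C_c^\infty(\cG,L;\cR)$. We define $\Kb(\cG,L)$ as the quotient of $K_0(\cA(\cG))$ by the elements $x|_0-x|_1$, with $x\in K_0(\cA(\cG\times[0,1]))$.

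Let $u:U\to\cG^{(0)}$ be a submersion with fibres of dimension $p\ge0$. Let $J_u$ be the $L$-twisted convolution algebra, with fibrewise half-densities, of the groupoid
\[
u^*\cG=\{(x,g,y)\in U\times\cG\times U:\ u(x)=r(g),\ s(g)=u(y)\}.
\]
Choose a locally finite family of real functions with $\sum\chi_i^2=1$, each supported in an open set that is identified over $\cG^{(0)}$ with an open subset of $\cG^{(0)}\times\R^p$. Hermite functions embed the finite matrices of Schwartz kernels on $\R^p$ in $\cR$, so $k\mapsto(\chi_ik\chi_l)_{i,l}$ is a homomorphism $J_u\to\cA(\cG)$. It has the form $k\mapsto VkV^*$ with $V$ an isometry. If $V'$ comes from other choices, the isometries $(\cos t\,V,\sin t\,V')$ give a homotopy. We thus have a canonical map
\[
m_u:K_0(J_u)\longrightarrow\Kb(\cG,L).
\]

An \'etale homomorphism $j:\cG'\to\cG$ factors through $j^*\cG$ by an \'etale homomorphism which is the identity on units. Summing along its fibres and applying $m_j$, with coefficients in $\cR$, we get
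\[
j_!:\Kb(\cG',L)\longrightarrow\Kb(\cG,L).
\]
The same rotation shows that $j\mapsto j_!$ is functorial. Suppose that $\cG'^{(0)}$ is a disjoint union of open sets $U_i$ on each of which $j$ is injective. Then $j_!$ is induced by
\begin{equation}\label{eq:sheets}
a\longmapsto (j_*a_{il})_{i,l},
\end{equation}
where $a_{il}$ is the restriction of $a$ to the arrows from $U_l$ to $U_i$.

For an orbifold $\cX$ we have
\[
\Kb(\cX,L)=K_0(C_c^\infty(\cX,L))=K_0(C^*(\cX,L))=:K^0(\cX,L).
\]
Indeed, an element supported over a compact set of units acts in the regular representations by finite matrices over $\cR$, depending smoothly on the unit. By properness its powers have support in a fixed compact set. So the smooth algebras are stable under holomorphic functional calculus. In particular, pulling $\cX$ back to an open cover does not change these groups, and for orbifolds we may always assume that $j_!$ is given by \eqref{eq:sheets}.

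\subsection{Cyclic cocycles}
Cochains on $C_c^\infty(\cG,L)$ are assumed to be given by distributions on the powers of $\cG$. They extend to $\cA(\cG)$ by the trace of $\cR$. Their pairing with $K_0$ is invariant under smooth homotopies, so it descends to $\Kb(\cG,L)$. We use the usual pairing of the $(\mathsf b,\mathsf B)$-complex, as in \cite[\S5.1]{BGL}; see Appendix \ref{app}. Every class in $\HP^{\rm ev}$ is represented by a single cyclic cocycle, that is by the character of a cycle in the sense of \cite[III.1]{Connes}. The cup product $\#$ corresponds to the tensor product of cycles. It is a finite sum of tensor products of distributions, so it is defined on the convolution algebra of a product groupoid.

\section{Twisted cohomology of orbifolds}

\subsection{The Chern character}
Let $\cX$ be an orbifold with a gerbe $L$. Its loops form a manifold $S\cX$, on which $\cX$ acts by conjugation with quotient orbifold $\Lambda\cX$. We recall some facts from \cite{TX}. There are a multiplicative connection $\nabla$ on $L$ and a curving $B\in\Omega^2(\cX^{(0)})$, that is $\nabla^2=r^*B-s^*B$. The form $H=dB$ is invariant. On $S\cX$ the connection restricts to the canonical flat connection, for which a section is flat near a loop of order $n$ when its $n$-th power is constant. We write $d$ for the corresponding differential.

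Let $H^\bullet_c(\cX,L)$ be the $\Z/2$-graded cohomology of the compactly supported $L$-valued forms on $\Lambda\cX$, for the differential $d+H$. Restricting to $S\cX$ and summing over conjugates defines a graded trace $\Tr$ from the convolution algebra $\Omega_c(\cX,L)$ to these forms. For an idempotent matrix $e$ over the unitalization $C_c^\infty(\cX,L)^+$, with scalar part $e_0$, put
\begin{equation}\label{eq:ch}
\ch([e]-[e_0])=\Tr\big(e\exp(-R_e)-e_0\exp(-B)\big),\qquad R_e=e(\nabla e)^2+eBe .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{TX}}]\label{thm:TX}
For every orbifold $\cX$ and every gerbe $L$, the map $\ch:K^0(\cX,L)\otimes\C\to H_c^{\rm ev}(\cX,L)$ is an isomorphism.
\end{theorem}

Tu and Xu define $\ch$ through cyclic homology and a JLO formula. Lemma \ref{lem:JLO} identifies it with \eqref{eq:ch}.

Any other connection and curving have the form $\nabla+[\xi,\cdot]$ and $B+d\xi+\eta$, with $\xi\in\Omega^1(\cX^{(0)})$ and $\eta$ invariant. The form $\eta$ is determined up to the differential of an invariant form. Multiplication by $e^{-\eta}$ identifies the two cohomologies. It respects pull-backs and, by Lemma \ref{lem:JLO}, the Chern characters. We use these identifications without further mention.

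\subsection{The dual groups}
Let $k:\cX\to\cG$ be a homomorphism. For $g\in S\cX$, let $o_g$ be the orientation line, and $n_g$ the dimension, of the subspace of $T\cG^{(0)}$ fixed by $k(g)$. We denote by $\HH(k)$ the cohomology of $d-H$ on the forms on $\Lambda\cX$ with values in $L^{-1}\otimes o$, taken in degrees congruent to $n_g$ modulo $2$. A homomorphism $u:\cX'\to\cX$ induces $u^*:\HH(k)\to\HH(ku)$. We write $\HH(\cX)$ for $\HH(\id_\cX)$.

\begin{lemma}\label{lem:top}
\begin{enumerate}
\item The map $\kappa\mapsto\int_{\Lambda\cX}\ch(\cdot)\,\kappa$ is an isomorphism from $\HH(\cX)$ onto $\Hom(K^0(\cX,L),\C)$. The groups $\HH$ are unchanged on pulling back to the total space of a vector bundle.
\item For an orbifold $\cZ$ we have $\ch(x\times z)=\ch(x)\ch(z)$. The space $K^0(\cX\times\R^2\times\cZ,L)\otimes\C$ is spanned by the external products from
\[
K^0(\cX,L)\times K^0(\R^2\times\cZ)\quad\text{and}\quad K^0(\cX\times\R,L)\times K^0(\R\times\cZ).
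\]
\item If $h:\cX'\to\cX$ is \'etale, then $\int_{\Lambda\cX}\ch(h_!x)\,\kappa=\int_{\Lambda\cX'}\ch(x)\,h^*\kappa$.
\item Let $W$ be a complex vector bundle on $\cX$, with action $\rho_W$, acting on $K^0(\cX,L)$ by $a\mapsto a\rho_W$. Then $\ch(Wx)=\tr(g\,e^{-R^W})\ch(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The filtration by form degree is finite. It reduces Poincar\'e duality, homotopy invariance and the K\"unneth formula for compact supports to the same statements for $d$, that is for flat coefficients. With Theorem \ref{thm:TX} and \eqref{eq:prod}, this gives (1) and (2). For (3), the homomorphism \eqref{eq:sheets} extends to forms and respects $\nabla$, $B$ and the traces. For (4), realize $W$ as a summand of a trivial bundle on $\cX^{(0)}$. By Lemma \ref{lem:JLO} we may compute \eqref{eq:ch} with the direct sum of an invariant connection on $W$ and a connection on a complement. The exponential then splits as a product.
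\end{proof}

\subsection{The Bott class}
Let $V$ be a Euclidean bundle of rank $p$ on an orbifold $\cY$. An $O(p)$-$C^*$-algebra $D$ defines an associated bundle of algebras $D_V$ on $\cY$. The functor
\begin{equation}\label{eq:functor}
D\longmapsto K_0(D_V\rtimes_L\cY)
\end{equation}
is homotopy invariant, stable and half exact, so it factors through $KK^{O(p)}$ by \cite{Thomsen}. Let $\beta\in K^0_{O(p)}(T^*\R^p)$ be the Bott class, given by exterior multiplication by $x+i\xi$. It induces a map $y\mapsto\beta y$ from $K^0(\cY,L)$ to $K^0(V\oplus V^*,L)$. We orient cotangent spaces by $\prod_i d\xi_i\wedge dx_i$.

\begin{lemma}\label{lem:Thom}
For $\kappa\in\HH(\cY)$, and with $\cT$ as in \eqref{eq:T},
\[
\int_{\Lambda(V\oplus V^*)}\ch(\beta y)\,\kappa=\int_{\Lambda\cY}\ch(y)\,\cT(V)^{-1}\kappa .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:top}(3) we can integrate over the fibrewise one-point compactification. On the sphere $S^{2p}$ the class $\beta$ is a difference $W^+-W^-$ of equivariant bundles, and $\beta y$ becomes $(W^+-W^-)$ times the pull-back of $y$. By Lemma \ref{lem:top}(4), it remains to integrate the untwisted delocalized Chern character of $W^+-W^-$ over the fixed part of the fibre. This is the classical computation of \cite[\S\S2--3]{AS3}. One divides $\det(1-ge^{-R})$, taken on $V\otimes\C$, by the Euler class of $V^g\otimes\C$ in the universal unitary case. The result is $\cT(V)^{-1}$.
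\end{proof}

\subsection{Multiplicative functionals}
We call an orbifold $\cZ$ \emph{$\Lambda$-oriented} if an orientation of $\Lambda\cZ$ is given. We call it \emph{even} if moreover all components of $\Lambda\cZ$ have even dimension. Cotangent bundles are even, because $\Lambda T^*\cM=T^*\Lambda\cM$ is symplectic.

\begin{definition}
A \emph{multiplicative functional} for $(\cG,L)$ is a family of additive maps $\tau_\cZ:\Kb(\cG\times\cZ,L)\to\C$, indexed by the $\Lambda$-oriented orbifolds and invariant under their oriented isomorphisms, such that
\[
\tau_{\cZ\times\cZ'}(x\times z)=\tau_\cZ(x)\int_{\Lambda\cZ'}\ch(z)\qquad\text{for }z\in K^0(\cZ').
\]
\end{definition}

Let $[\cZ]$ be the character of $(\Omega_c(\cZ),d,\int_{S\cZ})$. It is a finite sum of cyclic cocycles, one for each dimension occurring in $S\cZ$. For an even cyclic cocycle $\varphi$ on $C_c^\infty(\cG,L)$ put
\[
\tau^\varphi_\cZ=\langle\varphi\#[\cZ],\,\cdot\,\rangle,
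\]
where odd cocycles contribute zero. By associativity of the cup product and \eqref{eq:prod}, $\tau^\varphi$ is a multiplicative functional.

\section{Projective operators and the analytic index}

\subsection{Projective operators}
We fix a submersion $f:\cM\to\cG$ from an orbifold. Put $F=\ker df$ and $J=J_f$, and let
\[
C=C_c^\infty(\cM,L),\qquad \Sigma=C_c^\infty(S^*F,L)
\]
be the twisted convolution algebras of $\cM$ and of the leafwise cosphere bundle. The following calculus is a variant of those in \cite{BGL,CR2}.

Let $U\subset\cM$ be an open bisection which $f$ maps into a bisection $U'$ of $\cG$, and let $\ell$ be a section of $L$ on $U'$. Let $Q$ be a smooth family of classical pseudodifferential operators of order $0$ on the fibres of $f|_{s(U)}$, with compactly supported kernel. Compose $Q$ with the fibre-preserving diffeomorphism $s(U)\to r(U)$ and multiply by $\ell$. The result is a compactly supported distribution on the part of $f^*\cG$ above $U'$, which is open and Hausdorff. Its complete symbol belongs to the $L$-twisted crossed product $\mathfrak S$, by $\cM$, of the sheaf of fibrewise operators of order $0$ modulo smoothing ones.

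An element of $\Psi$ is a finite sum of such distributions and of an element of $J$, taken together with the sum of the complete symbols. We record the symbol because $\cM\to f^*\cG$ need not be a closed embedding. The local composition theorem makes $\Psi$ an algebra under convolution, and we have an exact sequence
\[
0\longrightarrow J\longrightarrow\Psi\longrightarrow\mathfrak S\longrightarrow0 .
\]
To see exactness in the middle, use a fine partition of unity on $\cM^{(0)}$. Since $\cM$ is Hausdorff, this reduces to bisections which are pairwise equal or disjoint, and there the assertion is the usual one. The principal symbol maps $\mathfrak S$ onto $\Sigma$, and multiplication operators give a homomorphism $C\to\Psi$. If $F=0$ we put $\Psi=J$ and $\Sigma=0$.

\begin{definition}
An \emph{$L$-projective elliptic operator} is a triple $(e,e',Q)$, where $e,e'\in M_n(C^+)$ are idempotents and $Q\in e'M_n(\Psi^+)e$ has a principal symbol which is invertible, from $e$ to $e'$, over $\Sigma^+$.
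\end{definition}

The use of the unitalization is what makes twisted bundles of finite rank unnecessary. The mapping cone of the completion of $C\to\Sigma$ is $C^*(F^*,L)$. So the relative $K$-group of $C^+\to\Sigma^+$ is $K^0(F^*,L)$, and by stability under holomorphic functional calculus each of its elements is the symbol class of an elliptic operator.

An elliptic operator has a parametrix $G\in eM_n(\Psi^+)e'$. Indeed, by properness of $\cM$, the terms of the usual Neumann series have their symbols supported in a fixed compact set, so the series can be summed asymptotically. Then $S_0=e-GQ$ and $S_1=e'-QG$ have entries in $J$, and we form the difference of idempotents
\begin{equation}\label{eq:idem}
\left[\begin{pmatrix}S_0^2&S_0(e+S_0)G\\ S_1Q&e'-S_1^2\end{pmatrix}\right]-\left[\begin{pmatrix}0&0\\0&e'\end{pmatrix}\right]\in K_0(\Psi^+,J)\cong K_0(J).
\end{equation}
The \emph{index} is its image under $m_f$. It is additive, and it vanishes when $Q$ is an isomorphism over $C^+$. A homotopy of symbol triples can be made smooth and lifted to $\Psi$, and the construction for $f\times\id_{[0,1]}$ shows that the index does not change. We obtain
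\[
\ind_f:K^0(F^*,L)\longrightarrow\Kb(\cG,L).
\]
For $F=0$ this is $f_!$.

\subsection{Three properties of the index}

\begin{proposition}\label{prop:index}
\begin{enumerate}
\item Let $f':\cM'\to\cG'$ be a submersion, and let $h:\cM'\to\cM$ and $j:\cG'\to\cG$ be \'etale, with $fh=jf'$. Let $\tilde h:F'^*\to F^*$ be the induced \'etale homomorphism. Then $\ind_f\circ\,\tilde h_!=j_!\circ\ind_{f'}$.
\item For an orbifold $\cZ$ and $z\in K^0(\cZ)$, we have $\ind_{f\times\id}(\sigma\times z)=\ind_f(\sigma)\times z$.
\item For the projection $\pi:V\to\cY$ of a Euclidean bundle on an orbifold, $\ind_\pi(\beta y)=y$ for all $y\in K^0(\cY,L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose first that $h$ is injective on units. Then so is the \'etale homomorphism $f'^*\cG'\to f^*\cG$. Summation along the fibres gives compatible algebra homomorphisms on $C$, $\Sigma$, $\Psi$ and $J$, which preserve \eqref{eq:idem}. The two resulting maps from $J_{f'}$ to $\cA(\cG)$ differ only by the choices made in Subsection \ref{sub:K}. This proves the claim in this case.

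In general, let $\cM''$ be the pull-back of $\cM$ to $\cM'^{(0)}\sqcup\cM^{(0)}$. The natural homomorphisms $\iota':\cM'\to\cM''$ and $\iota:\cM\to\cM''$ are \'etale and injective on units. Moreover $\iota$ is an equivalence, and $\tilde\iota'_!=\tilde\iota_!\tilde h_!$. It suffices to apply the first case to $\iota$ and to $\iota'$.

(2) Tensor an operator and its parametrix with an idempotent matrix over $C_c^\infty(\cZ)^+$. This tensors both the symbol triple and \eqref{eq:idem} with that idempotent. The construction commutes with the augmentation of $C_c^\infty(\cZ)^+$, which splits off the adjoined unit.

(3) As $\cY$ is an orbifold, the equality can be checked in $K_0(C^*(\cY,L))$. Let $\overline\Psi_p$ be the norm closure of the compactly supported operators of order $0$ on $\R^p$. The completions of $J$, $\Psi$, $\Sigma$ and $C$ are the algebras $D_V\rtimes_L\cY$, for $D$ running through
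\[
0\to\mathcal K(L^2\R^p)\to\overline\Psi_p\to C_0(S^*\R^p)\to0,\qquad C_0(\R^p)\subset\overline\Psi_p .
\]
These equivariant data define the analytic index class $\mathsf I\in KK^{O(p)}(C_0(T^*\R^p),\C)$. The functor \eqref{eq:functor} carries $\mathsf I$ to $\ind_\pi$, because \eqref{eq:idem} is the connecting map and $m_\pi$ is the Morita isomorphism given by $L^2(V)$. The normalization axiom of Atiyah and Singer \cite{AS1} states that $\beta\otimes\mathsf I=1$ in $R(O(p))$. The result follows.
\end{proof}

\section{The twisted Connes map}\label{sec:Phi}

In this section $\cG$ is Hausdorff. The section is not used in the proof of Theorem \ref{thm:main}.

\subsection{Forms on the universal proper space}
Let $E$ be the set of finitely supported probability measures on the fibres of $r:\cG\to\cG^{(0)}$, with the action of $\cG$ by left translation. It is parametrized by the maps
\[
\cG^{[k]}\times\Delta^k\longrightarrow E,\qquad(\gamma,t)\longmapsto\sum_i t_i[\gamma_i],
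\]
where $\cG^{[k]}$ is the manifold of $(k+1)$-tuples with a common range. A \emph{form} on $E$ is a family of forms $\omega_k$ on these manifolds, compatible with every map $\theta:\{0,\dots,k\}\to\{0,\dots,l\}$. This means that $(\theta^*\times1)^*\omega_k=(1\times\theta_*)^*\omega_l$ on $\cG^{[l]}\times\Delta^k$. A form has a base degree and a simplex degree.

Choose any Hermitian connection on the line bundle $L$. For $r(\gamma)=s(g)$, the isomorphism $L_g\cong L_{g\gamma}\otimes L_\gamma^{-1}$ gives a connection $\nabla^\gamma$ near $g$. The connections $\nabla^{h\gamma}$ at $g$ and $\nabla^\gamma$ at $h$ have tensor product $\nabla^\gamma$ at $gh$. Hence
\[
\nabla^L=\sum_i t_i\nabla^{\gamma_i}+d_t
\]
is a multiplicative connection on the action groupoid of $E$. Its curvature $\vartheta$ satisfies $\vartheta(gh,\nu)=\vartheta(g,h\nu)+\vartheta(h,\nu)$. It follows that
\[
B(\nu)=-\sum_i t_i\,\vartheta(\gamma_i^{-1},\nu),\qquad \nu=\sum_i t_i[\gamma_i],
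\]
is a curving. The form $H=dB$ is invariant and represents the Dixmier--Douady class up to the usual constant. Note that $B$ has only components of bidegrees $(2,0)$ and $(1,1)$.

Let $S\subset\cG$ be the set of loops of finite order. It is a manifold, being locally the fixed set of a periodic diffeomorphism. Since $\cG$ is Hausdorff, the order is locally constant on $S$, and the loops of bounded order form a closed subset of $\cG$. Put $\Lambda E=\{(g,\nu):g\in S,\ g\nu=\nu\}$. It is parametrized as above, with $[\gamma_i]$ replaced by the uniform measure on the coset $\langle g\rangle\gamma_i$. Its forms are the compatible families which depend on the $\gamma_i$ only through these cosets. Forms on $E$ restrict to $\Lambda E$, and $\nabla^L$ restricts to the canonical flat connection.

\begin{definition}
A \emph{geometric cocycle} is a conjugation invariant form $c$ on $\Lambda E$, with values in $L^{-1}\otimes o$ where $o$ is the orientation bundle of $S$, such that $(d-H)c=0$. We require that $c$ have bounded degree, congruent to $\dim S$ modulo $2$, and that it vanish on the loops of large enough order.
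\end{definition}

The last condition is harmless, since the complex splits according to the order and a symbol class involves only finitely many orders.

Let $k:\cX\to\cG$ be a homomorphism from an orbifold, and let $\chi$ be a cut-off function for $\cX$. Then $\mu(x)=\sum_{r(\gamma)=x}\chi(s\gamma)[k(\gamma)]$ is a smooth equivariant map from $\cX^{(0)}$ to $E$ above $k$. It pulls back $\nabla^L$, $B$ and $c$, and we set $k^*c=[\mu^*c]\in\HH(k)$. Any two such maps are affinely homotopic, so this class does not depend on $\mu$.

\begin{remark}\label{rem:DS}
Over the trivial loops, our complex is a subcomplex of the twisted Dupont--Sullivan complex used in \cite{BGL}, where only compatibility with the faces is required. The inclusion is a quasi-isomorphism. To see this, filter by the base degree. Dupont's contraction \cite{Dupont}, which commutes with permutations of the vertices, then reduces the claim to the comparison of alternating cochains with all cochains. So the even classes in the twisted cohomology of $B\cG$ are represented by geometric cocycles.
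\end{remark}

\subsection{The cocycle $\Phi(c)$}
Introduce anticommuting variables $\epsilon_\gamma$ indexed by the arrows, and a parameter $\lambda\ge0$. Let $\cC$ be the $\cG$-sheaf of graded commutative algebras on $\cG^{(0)}$ whose germs at $x$ are the finite sums
\[
\sum\epsilon_{\gamma_0}\cdots\epsilon_{\gamma_k}\,\eta,\qquad k\ge-1,\quad r(\gamma_i)=x .
\]
Here $\eta$ is a form on the part of $E$ above a neighbourhood of $x$, with coefficients in $\C[\lambda,d\lambda]$. Let $\partial$ be the odd derivation with $\partial\epsilon_\gamma=1$ and $\partial\eta=0$. Let $\epsilon$ be the section of $\cC$ given at $x$ by $\epsilon_{1_x}$.

Let $\Omega$ consist of the elements of the twisted crossed product $\Gamma_c(\cG,r^*\cC\otimes L)$ which contain no $\epsilon_\gamma$ after setting $\lambda=d\lambda=0$. This algebra contains $C_c^\infty(\cG,L)$. Put
\[
\nabla=\nabla^L+\partial+d_\lambda+[\lambda\epsilon,\cdot\,],\qquad \Theta=B+d\lambda\,\epsilon .
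\]
Since $(\partial+d_\lambda)(\lambda\epsilon)=\lambda+d\lambda\,\epsilon$ and $\lambda$ is central, we have
\[
\nabla^2=[\Theta,\cdot\,],\qquad\nabla\Theta=H-d\lambda .
\]

Let $\eta$ be an $o$-valued form on $\Lambda E$, with compact support in an open set $U\subset S$ on which the $\gamma_i$ are defined as local sections. Put
\[
I(\epsilon_{\gamma_0}\cdots\epsilon_{\gamma_k}\,\eta)=(-1)^{k(k+1)/2}\int_{\Delta^k\times U}\eta_k(g;\gamma_0,\dots,\gamma_k;t)\quad(k\ge0),\qquad I(\eta)=0 .
\]
This is alternating in the $\gamma_i$ and depends only on their cosets. It extends by partitions of unity to all sections with compact support in $S$. Stokes' formula gives $I\circ(d+\partial)=0$. For $\omega\in\Omega$, write the restriction of $\omega$ to $\Lambda E$ as $\omega'+d\lambda\,\omega''$, and define
\[
T(\omega)=-\int_0^\infty I(\omega''c)\,e^{-\lambda}\,d\lambda .
\]
The condition on the orders ensures that $\omega''c$ has compact support in $S$.

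\begin{proposition}\label{prop:cycle}
The data $(\Omega,\nabla,\Theta,H-d\lambda,T)$ form a twisted cycle over $C_c^\infty(\cG,L)$ in the sense of Appendix \ref{app}.
\end{proposition}

\begin{proof}
The number $T(\omega_1\omega_2)$ is an integral over the pairs $(h,l)$ with $hl\in S$, of the product $\omega_1(h)\cdot h\omega_2(l)$ restricted to the fixed set of $hl$. Conjugating by $h^{-1}$, and using the invariance of $c$, we replace this product by $h^{-1}\omega_1(h)\cdot\omega_2(l)$ at the loop $g=lh$. Restriction to the fixed set of $g$ is invariant under $g$, both for forms and for the cosets of the $\epsilon_\gamma$. So we can replace $h^{-1}\omega_1(h)$ by $l\omega_1(h)$. By graded commutativity we obtain $\pm T(\omega_2\omega_1)$. The same invariance shows that $T$ kills the commutators with sections of $\cC$.

Put $D=d+\partial+d_\lambda$. Since $dc=Hc$, we have on $\Lambda E$
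\[
e^{-\lambda}\big(D\omega+(H-d\lambda)\omega\big)c=D(e^{-\lambda}\omega c).
\]
By Stokes' formula, $T(\nabla\omega+(H-d\lambda)\omega)$ is therefore a boundary term at $\lambda=0$. It vanishes, because $\omega$ contains no $\epsilon_\gamma$ there.

It remains to check the finiteness condition. Consider a homogeneous component of $\nabla a$, $\Theta$ or $H$, with base degree $n_1$, simplex degree $n_2$ and degree $n_3$ in the $\epsilon_\gamma$. It satisfies $n_1+n_3\ge1$ and $n_2\le2n_1$. A product of such components has nonzero trace only if, for the total degrees, $n_1\le\dim\cG^{(0)}$ and $n_3\le n_2+\deg c+1$. Also, $d\lambda$ can occur only once. This bounds the number of factors.
\end{proof}

\begin{definition}
The \emph{twisted Connes map} sends $c$ to the cocycle $\Phi(c)$ given by \eqref{eq:JLO} for this cycle. Its class lies in $\HP^{\rm ev}(C_c^\infty(\cG,L))$.
\end{definition}

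\subsection{Restriction to orbifolds}
For a $\Lambda$-oriented orbifold $\cZ$, we repeat the construction on $\cG\times\cZ$. We use forms on $E\times\cZ^{(0)}$, keep the same $\epsilon_\gamma$, $B$ and $c$, and integrate over $S\times S\cZ$. Let $\tau^c_\cZ$ be the resulting pairing with $\Kb(\cG\times\cZ,L)$. By \eqref{eq:prod}, $\tau^c$ is a multiplicative functional, and $\tau^c_\pt=\langle\Phi(c),\cdot\rangle$.

\begin{proposition}\label{prop:restrict}
Let $\cY$ be an orbifold, $\cZ$ an even orbifold, and $j=(k,\zeta):\cY\to\cG\times\cZ$ an \'etale homomorphism. Then for $y\in K^0(\cY,L)$,
\[
\tau^c_\cZ(j_!y)=\int_{\Lambda\cY}\ch(y)\,k^*c .
\]
\end{proposition}

\begin{proof}
Pull the coefficient sheaf and all the data back along $j$. This gives a twisted cycle over $C_c^\infty(\cY,L)$ whose trace is an integral over $S\cY$. We may assume that $j_!$ is given by \eqref{eq:sheets}. An arrow from $U_i$ to $U_i$ is mapped into $S\times S\cZ$ exactly when it is a loop, so \eqref{eq:sheets} intertwines the two cycles. By Lemma \ref{lem:JLO}, for $y=[e]-[e_0]$ the left hand side is $T(\Xi)$, where
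\[
\Xi=e\exp(-R_e)-e_0\exp(-\Theta),\qquad R_e=e(\nabla e)^2+e\Theta e,
\]
is computed on $\cY$.

Let $\mu:\cY^{(0)}\to E$ be a smooth equivariant map above $k$. Pull back $\nabla^L$, $B$ and $c$ by the equivariant homotopy
\[
(x,\nu,s)\longmapsto(1-s)\nu+s\mu(x),\qquad x\in\cY^{(0)},\quad\nu\in E\text{ above }k(x),\quad s\in[0,1].
\]
Count $ds$ in the simplex degree. The pull-back can only raise base degrees and lower simplex degrees, so the finiteness bound persists. By the Bianchi identity, $(\nabla+H-d\lambda)\Xi$ is a graded commutator. Stokes' formula, now with the extra variable $s$, shows that $T(\Xi)$ has the same value at $s=0$ and at $s=1$.

At $s=1$ all forms come from $\cY$. Hence $I$ sees only the terms with exactly one $\epsilon_\gamma$, and it does not distinguish between the $\gamma$. The factor $d\lambda$ occurs in $\Xi$ only through $d\lambda\,\epsilon$. So the part of $\Xi$ which contributes is $-d\lambda\,\epsilon$ times the expression under the trace in \eqref{eq:ch}, formed with $\mu^*\nabla^L$ and $\mu^*B$. As $\int_0^\infty e^{-\lambda}d\lambda=1$, we obtain $\int_{\Lambda\cY}\ch(y)\,\mu^*c$.
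\end{proof}

\section{The higher twisted index formula}

The groupoid $\cG$ is again arbitrary, and $f:\cM\to\cG$ is a submersion from an orbifold.

\subsection{Transversals}

\begin{definition}
A \emph{transversal} for $f$ is a homomorphism of orbifolds $(\alpha,\zeta):\cY\to\cM\times\cZ$, with $\cZ$ even, such that $j=(f\alpha,\zeta):\cY\to\cG\times\cZ$ is \'etale.
\end{definition}

For a transversal, the orientation of $\Lambda\cZ$ identifies $\HH(f\alpha)$ with $\HH(\cY)$. Similarly, pull-back and the symplectic orientation of $F^g\oplus(F^g)^*$ identify $\HH(f)$ with $\HH(F^*)$.

\begin{lemma}\label{lem:exp}
Let $\alpha:\cY\to\cM$ be a homomorphism of orbifolds, and let $W$ be $F$ or $T\cM$. After restricting $\cY$ to an open set of units which meets every orbit, there is a homomorphism $\Exp:\alpha^*W\to\cM$ with the following properties. It equals $\alpha$ on the zero section. It maps each fibre by a local diffeomorphism into a leaf of $W$, and its derivative at the origin is a positive multiple of the identity. If $W=F$, then $f\circ\Exp=f\circ\alpha\circ\pi$, where $\pi$ is the bundle projection.
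\end{lemma}

\begin{proof}
Choose an invariant metric on $\cM^{(0)}$, and let $\exp$ be the exponential map of the leaves of $W$. Let $\rho_0(y)$ be the supremum of the radii, at most $1$, of the closed balls in $W_{\alpha(y)}$ on which $\exp$ is defined and is a local diffeomorphism. This function is positive and lower semicontinuous, and so is its supremum over orbits. Choose a smooth invariant function $\rho>0$ smaller than that supremum, and restrict $\cY$ to $\{\rho<\rho_0\}$.

Let $\gamma$ be an arrow of the restricted groupoid, and let $w\in W_{\alpha(s\gamma)}$ with $|w|<\rho$. Arrows of $\cM$ act by local isometries preserving $W$. So $\alpha(\gamma)$ extends, for small $t$, to a path of arrows from $\exp(tw)$ to $\exp(t\,\alpha(\gamma)w)$. The path is unique since $\cM$ is Hausdorff and \'etale, and it continues up to $t=1$ since $\cM$ is proper. Its endpoint depends smoothly on $(\gamma,w)$ and, by uniqueness, multiplicatively. Composing with $w\mapsto\rho w/\sqrt{1+|w|^2}$ we obtain $\Exp$.

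If $W=F$, the image under $f$ of the above path has constant source. It is constant, because the source fibres of $\cG$ are discrete.
\end{proof}

\begin{lemma}\label{lem:graph}
There is a transversal for which $\alpha^*:\HH(f)\to\HH(f\alpha)$ is injective.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:exp} to the identity of $\cM$ and $W=T\cM$. Let $\cM'$ be the restricted groupoid, and $N$ the orthogonal complement of $F$. Put $\cZ=T^*\cM$. On the bundle $N\oplus T^*\cM$ over $\cM'$ define
\[
\alpha(x,n,\xi)=\Exp(x,n),\qquad\zeta(x,n,\xi)=(x,\xi).
\]
Since $df$ is an isomorphism on $N$, the map $(f\alpha,\zeta)$ is a local diffeomorphism at the points with $n=0$. Let $\cY$ be the invariant open set on which it is a local diffeomorphism. The composite of $\alpha$ with the zero section is the equivalence $\cM'\to\cM$, so $\alpha^*$ is injective.
\end{proof}

\subsection{Proof of the higher index theorem}
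Let $\tau$ be a multiplicative functional. By Lemma \ref{lem:top}(1), and since $\cT(F)$ is invertible, there is a unique $\omega_f\in\HH(f)$ such that
\begin{equation}\label{eq:omega}
\tau_\pt(\ind_f\sigma)=\int_{\Lambda F^*}\ch(\sigma)\,\cT(F)\,\omega_f\qquad\text{for all }\sigma\in K^0(F^*,L).
\end{equation}
Our task is to identify this class.

\begin{lemma}\label{lem:Kunneth}
For an even orbifold $\cZ$ and $w\in K^0(F^*\times\cZ,L)$,
\[
\tau_\cZ(\ind_{f\times\id}w)=\int_{\Lambda F^*\times\Lambda\cZ}\ch(w)\,\cT(F)\,\omega_f .
\]
\end{lemma}

\begin{proof}
For any $\Lambda$-oriented $\cZ$, let $\delta_\cZ(w)$ be the difference of the two sides. Then $\delta_\pt=0$. By Proposition \ref{prop:index}(2) and Lemma \ref{lem:top}(2),
\begin{equation}\label{eq:delta}
\delta_{\cZ\times\cZ'}(w\times z)=\delta_\cZ(w)\int_{\Lambda\cZ'}\ch(z).
\end{equation}
Let $\cZ$ be even. Taking for $z$ the Bott generator of $K^0(\R^2)$, we see that it suffices to prove $\delta_{\R^2\times\cZ}=0$. We check this on the two kinds of products in Lemma \ref{lem:top}(2). On the first kind, \eqref{eq:delta} vanishes because $\delta_\pt=0$. On the second kind it vanishes because $\ch(z)$ is an even form, while all components of $\Lambda(\R\times\cZ)$ have odd dimension.
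\end{proof}

\begin{proposition}\label{prop:key}
For every transversal and every $y\in K^0(\cY,L)$,
\[
\tau_\cZ(j_!y)=\int_{\Lambda\cY}\ch(y)\,\alpha^*\omega_f .
\]
\end{proposition}

\begin{proof}
Both sides are unchanged when $\cY$ is restricted as in Lemma \ref{lem:exp}. Put $V=\alpha^*F$ and $h=(\Exp,\zeta\pi)$. We have a commutative square
\[
\begin{CD}
V@>h>>\cM\times\cZ\\
@V\pi VV @VV f\times\id V\\
\cY@>j>>\cG\times\cZ .
\end{CD}
\]
The homomorphism $h$ is \'etale, because $j$ is \'etale and $h$ is a local diffeomorphism on each fibre. By parts (3) and (1) of Proposition \ref{prop:index},
\[
j_!y=j_!\ind_\pi(\beta y)=\ind_{f\times\id}\big(\tilde h_!(\beta y)\big).
\]
The map $\tilde h$ covers $j$ and is symplectic on the fibres, so it respects our orientation conventions. Lemma \ref{lem:Kunneth} and Lemma \ref{lem:top}(3) give
\[
\tau_\cZ(j_!y)=\int_{\Lambda(V\oplus V^*)}\ch(\beta y)\ \tilde h^*\big(\cT(F)\,\omega_f\big).
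\]
By homotopy invariance, the last factor is the pull-back of its restriction to the zero section, which is $\cT(V)\,\alpha^*\omega_f$. Lemma \ref{lem:Thom} cancels $\cT(V)$ and completes the proof.
\end{proof}

We can now state and prove the main result.

\begin{theorem}[The higher twisted index theorem]\label{thm:main}
Let $\cG$ be an \'etale groupoid, not necessarily Hausdorff, and $L$ any gerbe on $\cG$. Let $\varphi$ be an even cyclic cocycle on $C_c^\infty(\cG,L)$, and $f:\cM\to\cG$ a submersion from an orbifold.
\begin{enumerate}
\item There is a unique class $f^\natural\varphi\in\HH(f)$ such that, for every transversal and every $y\in K^0(\cY,L)$,
\[
\langle\varphi\#[\cZ],\,j_!y\rangle=\int_{\Lambda\cY}\ch(y)\,\alpha^*f^\natural\varphi .
\]
It is already determined by the transversal of Lemma \ref{lem:graph}, and it depends only on the periodic class of $\varphi$.
\item If $u:\cM'\to\cM$ is a homomorphism of orbifolds and $fu$ is a submersion, then $(fu)^\natural\varphi=u^*f^\natural\varphi$.
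\item For every $\sigma\in K^0(F^*,L)$,
\[
\langle\varphi,\ind_f\sigma\rangle=\int_{\Lambda F^*}\ch(\sigma)\,\cT(F)\,f^\natural\varphi .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Apply \eqref{eq:omega} to $\tau=\tau^\varphi$. By Proposition \ref{prop:key}, the class $\omega_f$ has the property required in (1). That property determines $\alpha^*f^\natural\varphi$ by Lemma \ref{lem:top}(1), hence $f^\natural\varphi$ by Lemma \ref{lem:graph}. Thus $f^\natural\varphi=\omega_f$, which gives (1) and (3).

For (2), let $(\alpha,\zeta)$ be the transversal of Lemma \ref{lem:graph} for $fu$. Then $(u\alpha,\zeta)$ is a transversal for $f$, with the same $j$. So $\alpha^*(fu)^\natural\varphi=\alpha^*u^*f^\natural\varphi$, and $\alpha^*$ is injective.
\end{proof}

\begin{theorem}\label{thm:geometric}
Suppose that $\cG$ is Hausdorff, and let $c$ be a geometric cocycle. Then $f^\natural\Phi(c)=f^*c$. Consequently, for every $\sigma\in K^0(F^*,L)$,
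\[
\langle\Phi(c),\ind_f\sigma\rangle=\int_{\Lambda F^*}\ch(\sigma)\,\cT(F)\,f^*c .
\]
\end{theorem}

\begin{proof}
The class $\omega_f$ of \eqref{eq:omega} depends only on $\tau_\pt$. For $\tau=\tau^c$ it is therefore $f^\natural\Phi(c)$. Comparing Propositions \ref{prop:key} and \ref{prop:restrict} for the transversal of Lemma \ref{lem:graph}, we get $\alpha^*\omega_f=\alpha^*f^*c$. Hence $\omega_f=f^*c$.
\end{proof}

\begin{remark}
An odd cocycle $\varphi$ pairs with the classes of $K^1(F^*,L)=K^0(F^*\times\R,L)$. This case follows by applying Theorem \ref{thm:main} to $f\times\id_\R$ and $\varphi\#[\R]$.
\end{remark}

\begin{remark}\label{rem:BGL}
Assume (a)--(e), and take $\cM=P\rtimes\cG$, so that $\Lambda\cM=P/\cG$. A cut-off function turns twisted bundles of finite rank into idempotents over $C$, and invariant operators into elements of $\Psi$, as in \cite[\S4.4]{BGL}. For a Dirac operator on a twisted Clifford module $\mathcal E$, the usual fibre integration turns $\ch(\sigma)\cT(F)$ into $\widehat A(F)\operatorname{Ch}_L(\mathcal E/S)$ times a normalizing constant. In view of Remark \ref{rem:DS}, Theorem \ref{thm:geometric} then gives the characteristic number of \cite{BGL}, up to the conventions on constants and on $L$ versus $L^{-1}$. The two higher indices agree because both equal this number. We have not compared the two Connes maps at the level of cochains.
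\end{remark}

\subsection{Two examples}\label{sub:ex}
\emph{A non-torsion gerbe.} Let $\Z$ act freely on the torus $\mathbb T^2$ by a translation, lifted to a line bundle $\ell$ of nonzero degree. On $\cG=\mathbb T^2\rtimes\Z$ take the gerbe equal to $\ell^{\otimes n}$ on the $n$-th sheet, as in \cite[\S4.3]{BGL}. Let $\cM$ be the mapping torus, that is $\mathbb T^3$ with a linear flow. There $[H]$ is a nonzero multiple of the volume class, so no nonzero twisted bundle of finite rank exists.

The area form $c$ of $\mathbb T^2$ is a geometric cocycle, since $Hc=0$ for reasons of base degree. The even twisted cohomology of $\mathbb T^3$ is $H^2(\mathbb T^3)$, and $f^*c$ is nonzero in it. By Theorem \ref{thm:geometric} and Lemma \ref{lem:top}(1), some projective elliptic operator along the flow has nonzero $\Phi(c)$-index.

\medskip
\emph{The Hausdorff hypothesis in Theorem \ref{thm:geometric}.} Let $\mathbb T^2=\R^2/2\pi\Z^2$. Let $\cG$ be the quotient of the bundle of groups $\mathbb T^2\times\Z/2$ obtained by identifying $(x,1)$ with $(x,0)$ whenever $\sin x_1\neq0$. Let $L$ be the quotient of the trivial line bundle in which the fibres are identified by the sign of $\sin x_1$. Then $L^{\otimes2}$ is trivial, so the twisted cohomology of $B\cG$ is the ordinary one and contains $c=1$. Let $f:\mathbb T^2\to\cG$ be the inclusion of the units, and let $y\in K^0(\mathbb T^2)$ be a Bott class supported in a small disc. Then $\int\ch(y)\,f^*c\ne0$.

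However, $\ind_fy=f_!y=0$. Indeed, let $p_\pm$ be the two minimal idempotents of $\C[\Z/2]$. Then $f_!y$ is the image of $yp_++yp_-$ under the summation map
\[
C^\infty(\mathbb T^2)\otimes\C[\Z/2]\longrightarrow C_c^\infty(\cG,L).
\]
This map kills $ap_+$ when $a$ is supported in $\{\sin x_1<0\}$, and $ap_-$ when $a$ is supported in $\{\sin x_1>0\}$. Translations move the two copies of $y$ into these regions, so $f_!y=0$ in $\Kb(\cG,L)$. Thus no cyclic cocycle $\varphi$ satisfies $f^\natural\varphi=f^*c$.

\appendix

\section{Twisted cycles and the JLO formula}\label{app}

The following formalism is that of Mathai and Stevenson \cite{MS}. A \emph{twisted cycle} over an algebra $A$ consists of a $\Z/2$-graded algebra $\Omega$ receiving $A$ in even degree, an odd derivation $\nabla$, an even multiplier $\Theta$, an odd graded central multiplier $H$, and a linear form $T$. We require that $T$ vanish on graded commutators, including those with the multipliers in use, and that
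\[
\nabla^2=[\Theta,\cdot\,],\qquad\nabla\Theta=H,\qquad T(\nabla\omega+H\omega)=0 .
\]
We also impose a finiteness condition: there is an $N$ such that $T$ kills every product of elements of $A\cup\nabla A\cup\{\Theta,H\}$ with more than $N$ factors from $\nabla A\cup\{\Theta,H\}$. We adjoin $1$ and the multipliers to $\Omega$ as a complementary subalgebra, on which $T$ is set to zero. The cycles of Connes are the case $\Theta=H=0$. For even $k$ define
\begin{equation}\label{eq:JLO}
\varphi_k(a_0,\dots,a_k)=\int_{\Delta^k}T\big(a_0e^{-s_0\Theta}\,\nabla a_1\,e^{-s_1\Theta}\cdots\nabla a_k\,e^{-s_k\Theta}\big)\,ds .
\end{equation}
Only finitely many terms are nonzero.

\begin{lemma}\label{lem:JLO}
The cochains \eqref{eq:JLO} form a $(\mathsf b,\mathsf B)$-cocycle. Its class is unchanged when $(\nabla,\Theta)$ is replaced by $(\nabla+[\eta,\cdot\,],\ \Theta+\nabla\eta+\eta^2)$, for an odd multiplier $\eta$ preserving the finiteness condition. For an idempotent matrix $e$ over $A^+$ with scalar part $e_0$,
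\[
\langle\varphi,[e]-[e_0]\rangle=T\big(e\exp(-R_e)-e_0\exp(-\Theta)\big),\qquad R_e=e(\nabla e)^2+e\Theta e .
\]
\end{lemma}

\begin{proof}
Let $T$ be any graded trace. The classical computation \cite{GS} writes the coboundary of \eqref{eq:JLO} as the sum of the terms obtained by applying $\nabla$ to each factor which is not an exponential. Applying $\nabla$ to the exponentials gives the factor $-(s_0+\dots+s_k)H=-H$. So the coboundary is, up to sign, the cochain associated with $T\circ(\nabla+H)$. This proves the first assertion. The second follows by applying the same identity to $\Omega\otimes\C[s,ds]$, with the derivation $\nabla+d_s+s[\eta,\cdot\,]$ and the trace $\int_0^1T$.

Finally, pass to matrices and take $\eta=(2e-1)\nabla e$. The new derivation kills $e$, so only the term $k=0$ contributes to the pairing. The new curvature commutes with $e$, and its compression by $e$ is $R_e$.
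\end{proof}

Consider the tensor product of a twisted cycle with an ordinary cycle, and idempotents $e$ and $e'$ over the two algebras. Since $e(\nabla e)e=0$, we have $R_{e\otimes e'}=R_e\otimes e'+e\otimes R_{e'}$. Therefore
\begin{equation}\label{eq:prod}
(e\otimes e')\exp(-R_{e\otimes e'})=e\exp(-R_e)\otimes e'\exp(-R_{e'}),
\end{equation}
and the pairing is multiplicative for external products.

\begin{thebibliography}{99}

\bibitem{Angel} E. Angel, \emph{Cyclic cocycles on twisted convolution algebras}, arXiv:1103.0578.

\bibitem{AS1} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators I}, Ann. of Math. 87 (1968), 484--530.

\bibitem{AS3} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators III}, Ann. of Math. 87 (1968), 546--604.

\bibitem{BG} M.-T. Benameur and A. Gorokhovsky, \emph{Local index theorem for projective families}, arXiv:1007.3667.

\bibitem{BGL} M.-T. Benameur, A. Gorokhovsky and E. Leichtnam, \emph{The higher twisted index theorem for foliations}, arXiv:1607.04248.

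\bibitem{BN} J.-L. Brylinski and V. Nistor, \emph{Cyclic cohomology of \'etale groupoids}, $K$-Theory 8 (1994), 341--365.

\bibitem{CR1} P. Carrillo Rouse, \emph{Compactly supported analytic indices for Lie groupoids}, arXiv:0803.2060.

\bibitem{CR2} P. Carrillo Rouse, \emph{Pseudodifferential calculus, twisted gerbes and twisted index theory for Lie groupoids}, arXiv:1602.08370.

\bibitem{CW} P. Carrillo Rouse and B.-L. Wang, \emph{Twisted longitudinal index theorem for foliations and wrong way functoriality}, arXiv:1005.3842.

\bibitem{CWW} P. Carrillo Rouse, B.-L. Wang and H. Wang, \emph{Topological $K$-theory for discrete groups and index theory}, arXiv:2012.12359.

\bibitem{Connes} A. Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.

\bibitem{CS} A. Connes and G. Skandalis, \emph{The longitudinal index theorem for foliations}, Publ. Res. Inst. Math. Sci. 20 (1984), 1139--1183.

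\bibitem{Crainic} M. Crainic, \emph{Cyclic cohomology of \'etale groupoids: the general case}, $K$-Theory 17 (1999), 319--362.

\bibitem{Dupont} J. L. Dupont, \emph{Curvature and Characteristic Classes}, Lecture Notes in Math. 640, Springer, 1978.

\bibitem{GS} E. Getzler and A. Szenes, \emph{On the Chern character of a theta-summable Fredholm module}, J. Funct. Anal. 84 (1989), 343--357.

\bibitem{GL} A. Gorokhovsky and J. Lott, \emph{Local index theory over \'etale groupoids}, J. Reine Angew. Math. 560 (2003), 151--198.

\bibitem{Kasparov} G. G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. 91 (1988), 147--201.

\bibitem{MMS1} V. Mathai, R. B. Melrose and I. M. Singer, \emph{The index of projective families of elliptic operators}, arXiv:math/0206002.

\bibitem{MMS2} V. Mathai, R. B. Melrose and I. M. Singer, \emph{The index of projective families of elliptic operators: the decomposable case}, arXiv:0809.0028.

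\bibitem{MS} V. Mathai and D. Stevenson, \emph{On a generalized Connes--Hochschild--Kostant--Rosenberg theorem}, Adv. Math. 200 (2006), 303--335.

\bibitem{PPST} P. Piazza, H. Posthuma, Y. Song and X. Tang, \emph{Higher Lefschetz formulas on $\Gamma$-proper manifolds}, arXiv:2512.14318.

\bibitem{QSW} Y. Qiao, B. K. So and H. Wang, \emph{An invariant higher index pairing under Morita equivalence for proper \'etale groupoids}, arXiv:2611.11982.

\bibitem{Thomsen} K. Thomsen, \emph{The universal property of equivariant $KK$-theory}, J. Reine Angew. Math. 504 (1998), 55--71.

\bibitem{TX} J.-L. Tu and P. Xu, \emph{Chern character for twisted $K$-theory of orbifolds}, Adv. Math. 207 (2006), 455--483; arXiv:math/0505267.

\end{thebibliography}

\end{document}
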